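# Periodic waves in the vanishing viscosity limit of conservation laws of mixed type: Analysis of the Young measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of viscous conservation laws with data in an elliptic region develop fine oscillatory patterns. Oh and Zumbrun found the nearby periodic waves to be unstable, and took this as evidence that the patterns do not consist of periodic waves. We study the vanishing viscosity limit directly, for two families of planar systems.

For the quadratic-flux model of Oh and Zumbrun with identity viscosity, and for a class of rotation-invariant fluxes, we prove a unique continuation principle for large data. Above any interval on which the datum equals the central elliptic state, the total flux tends strongly to zero for all time, and the Young measure is a superposition of periodic waves and rest points. Consequently, for a dense set of data the vanishing viscosity limit exists and is not a weak solution.

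For rotation-invariant fluxes, including the quenched α²-dynamo, we also determine the Young measure in a sector behind the front of the pattern. It is carried by a single periodic wave, with the front speed and wavelength predicted by Azevedo, Marchesin, Plohr and Zumbrun. This wave is spectrally unstable.

## §1. Introduction

We are concerned with the limit $\varepsilon\to0$ of solutions of
$$u_t+f(u)_x=\varepsilon u_{xx},\qquad u\in\mathbb R^2, \tag{1.1}$$
when the data meet the *elliptic region*, where $Df$ has nonreal eigenvalues.

Frid and Liu [FL.1–2] computed Riemann solutions for systems of this kind, found persistent oscillations, and proposed that the limit is measure-valued; see also [CP]. Two explanations were offered. In one, the oscillations are pieces of stable periodic waves. In the other, due to Azevedo, Marchesin, Plohr and Zumbrun ([AMPZ]; see [OZ, Appendix B]), they are emitted by the linear instability of the end state. If $Df$ has eigenvalues $\pm i\tau$ there, this predicts a front of speed $\tau$ and wave number $\tau/2\varepsilon$.

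Oh and Zumbrun [OZ] gave indirect support to the second explanation by proving instability of periodic waves. Stable periodic waves are by now well understood [JNRZ], but that theory does not say what the patterns are. We show that in the models below they consist of periodic waves, in spite of the instability.

Let $J$ denote rotation by $\pi/2$. We treat two families.

**(Q)** *Quadratic fluxes.* The unknown is $\rho$ in the triangle $\{\rho_i\ge0,\ \rho_1+\rho_2+\rho_3=1\}$, and
$$\partial_t\rho_i+\partial_x\big(\rho_i(\Omega\rho)_i\big)=\varepsilon\,\partial_x^2\rho_i .$$
Here $\Omega\neq0$ is antisymmetric, and $\Omega\rho^*=0$ at an interior point $\rho^*$. We put $u=\rho-\rho^*$. This family contains the quadratic-flux model of [OZ, §7] with $B=I$.

**(R)** *Rotation-invariant fluxes,* $f(u)=b(|u|^2)Ju$. These are planar Hamiltonian in the sense of [OZ, §6].

In both cases $u=0$ is an elliptic state. It is also a center of the profile equation
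$$u'=f(u), \tag{1.2}$$
whose closed orbits are stationary periodic waves of (1.1).

*Main result 1.* Write $q^\varepsilon=f(u^\varepsilon)-\varepsilon u^\varepsilon_x$ for the total flux.

**Theorem 1.1.** *Consider either (Q), with measurable data in the triangle, or (R), with $b$ smooth and nonincreasing, $b(0)>0$, $b$ having a first zero $s_0$, and $\sup_{\varepsilon,x}|u_0^\varepsilon|^2<s_0$. Suppose that $u^\varepsilon_0\rightharpoonup0$ on an open interval $I$. Then on $I\times(0,\infty)$,*
$$u^\varepsilon\rightharpoonup0,\qquad q^\varepsilon\to0\ \text{ strongly in }L^2_{\rm loc}.$$
*Every Young measure generated there is, at almost every $(x,t)$, an invariant measure of (1.2). It is thus a superposition of averages over periodic waves and of Dirac masses at rest points.*

Nothing further is assumed outside $I$. No incoming wave, however strong, can transport mass into the interval.

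**Corollary 1.2.** *In the same setting, let $u_0$ be independent of $\varepsilon$ and vanish on a dense open set. Then $u^\varepsilon\rightharpoonup u_0(x)$ on $\mathbb R\times(0,\infty)$. Unless $f(u_0)=0$ almost everywhere, this limit is not a weak solution of $u_t+f(u)_x=0$, and no subsequence converges strongly. Data for which this happens are dense in $L^1_{\rm loc}$ among all admissible data.*

*Main result 2.* The second theorem shows that oscillations do invade the elliptic state, and identifies them. Hypotheses (H0)–(H2), stated in Section 2, are explicit conditions on $b$; none is spectral. They normalize $Df(0)=2J$, and they define an amplitude $r_*$ by $b(r_*^2)=1$.

**Theorem 1.3.** *Consider (R) under (H0)–(H2). There is $c_*>0$, depending only on $b$, with the following property. Let $u_0$ be bounded, vanish for $x>0$, and satisfy*
$$|x|^{-\kappa}u_0(x)\to v\neq0\qquad\text{as }x\uparrow0,$$
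*where either $\kappa>0$, or $\kappa=0$ and $|v|$ is sufficiently small. Then as $\varepsilon\to0$, locally uniformly in $t>0$ and in the indicated regions,*
$$u^\varepsilon\to0\quad\text{for }x>2t,$$
$$|u^\varepsilon|\to r_*,\qquad \varepsilon u^\varepsilon_x-Ju^\varepsilon\to0\quad\text{for }(2-c_*)t<x<2t .$$
*In this sector the whole family generates the uniform measure on the circle $|u|=r_*$. This is the average over the periodic wave $r_*e^{Jx/\varepsilon}e_1$, which is spectrally unstable.*

The case $\kappa=0$ contains every small Riemann problem with states $u_L\ne0$ and $u_R=0$. For $\kappa>0$ the data may be arbitrarily large. The speed $2$ and wave number $1/\varepsilon$ are exactly those predicted in [AMPZ]. The selected wave has instabilities with growth rate of order $1/\varepsilon$, yet it survives for a time of order one.

*Methods and earlier work.* System (Q) is the hydrodynamic equation of the ABC model [EKKM]. Identity (3.1) below is a local form of the dissipation law for its known free energy [CDE]. We use it to show that the limiting potential is a degenerate quasiregular map, and conclude by a logarithmic capacity argument like that used for mappings of finite distortion in [MV].

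Selection of speed and wave number by the leading edge goes back to Dee and Langer [DL]. The logarithmic delay and the Gaussian dipole of Section 4 go back to [Br, EvS]. Rigorous selection theorems without a comparison principle are given in [AS] for pulled fronts with a stable constant wake, and in [ACR] for pushed fronts with a stable periodic wake.

That a front may outrun an instability in its wake is familiar [vS, §2.7.4; AHS, §7.1], and is proved in a model case in [GS]. For pulled fronts there is an additional difficulty: the front relaxes only algebraically, so a direct estimate controls the wake only to a distance of order $\log t$. Simulations of related systems show a band of constant width [SSR].

We reach a distance proportional to $t$ by showing that the relaxation is analytic in time up to exponentially small errors. Complex time plays the same role here as in delayed bifurcation [N], and analyticity is used for a similar purpose in modulation theory [DS]. We know of no earlier identification of a non-Dirac vanishing viscosity limit for a Riemann problem of mixed type.

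*Discussion and open problems.* The instability criteria of [OZ] do not exclude a periodic wave from the inviscid limit, and the mechanism of [AMPZ] can itself produce such a wave. We do not treat the van der Waals system. The constant $c_*$ is not sharp. Behind the sector, Theorem 1.1 does not determine the weights of the superposition; in particular, for (Q) it does not exclude the Dirac mass at $0$ above $I$.

**Plan of the paper.** Section 2 contains the hypotheses, examples and a monotonicity property. Section 3 proves Theorem 1.1 and its corollary. In Section 4 we construct the front and prove convergence near it. Section 5 gives linear estimates in complex time, Section 6 treats the wake, and Section 7 completes the proof of Theorem 1.3.

## §2. Preliminaries

The quadratic model of [OZ] has flux $(\frac12v^2-\frac12u^2+v,\ uv)$, with $u,v$ scalar. Subtract its value at $(0,-\frac12)$ and put
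$$\rho_1=-\tfrac23v,\qquad \rho_{2,3}=\tfrac13\big(v+\tfrac32\pm\sqrt3\,u\big).$$
The flux becomes $\frac{\sqrt3}2\rho_i(\rho_{i+1}-\rho_{i-1})$, which is of form (Q). The boundary of the triangle is the three-cycle of [OZ]. For every system (Q), the function $\sum\rho_i^*\log\rho_i$ is a first integral of (1.2), so periodic orbits fill the punctured interior.

For (R), put $m(u)=\min(1,|u|^2)$. Theorem 1.3 uses the following assumptions.

(H0) $b\in C^\infty[0,\infty)$, $b(0)=2$, and $b$, $sb'(s)$, $s^2b''(s)$ are bounded.

(H1) $b(r_*^2)=1$ for some $r_*>0$, and $b$ is real analytic with $b'<0$ on $[0,r_*^2]$.

(H2) For some $c>0$ and all $u,y\in\mathbb R^2$, $\ |(2+Df(u))y|^2\le(8-c\,m(u))|y|^2$.

**Example 2.1.** The choice $b(s)=2/(1+s)$ gives the one-dimensional α²-dynamo with algebraic quenching [BS]. Its elliptic region is $|u|<1$, and $r_*=1$. With $\sigma=1/(1+|u|^2)$, in the radial and tangential frame,
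$$8-(2+Df)^T(2+Df)=4(1-\sigma)\begin{pmatrix}1+\sigma+4\sigma^3&2\sigma\\2\sigma&1+\sigma\end{pmatrix}.$$
The last matrix has determinant $(1-\sigma)(1+3\sigma)+4\sigma^3+4\sigma^4>0$ on $[0,1]$. Thus (H0)–(H2) hold.

Multiplying $b$ by a nonincreasing cutoff $\chi(s/S)$, with $S$ large, changes $Df$ only where it is small, and preserves the hypotheses. Theorems 1.1 and 1.3 both apply to the resulting flux.

**Weighted variables.** For (R) with $\varepsilon=1$, set
$$u=e^{Jx}A(\xi,t),\qquad\xi=x-2t,\qquad\beta=2-b,\qquad N(A)=\beta(|A|^2)A .$$
With $'=\partial_\xi$, equation (1.1) becomes
$$A_t=A''+2A'+A+(J\partial_\xi-1)N(A). \tag{2.1}$$
For $z=e^\xi A$ this reads
$$z_t=z''+\mathcal B\,n(z),\qquad \mathcal B=J\partial_\xi-J-1,\qquad n(z)=e^\xi N(e^{-\xi}z). \tag{2.2}$$
Equation (2.2) is invariant under rotations and under $z\mapsto e^{-a}z(\cdot+a)$. We always pair $z$ with $A=e^{-\xi}z$, and likewise for decorated symbols.

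By (H0), $DN$ and $D^2N$ are bounded and $|DN|\le Cm$. Bounded data therefore give global solutions, smooth for $t>0$.

The difference of two solutions of (2.2) satisfies $y_t=L_My$, where
$$L_My=y''+\mathcal B(My),\qquad M=\int_0^1DN\big(A_1+s(A_2-A_1)\big)\,ds. \tag{2.3}$$
Integration by parts gives $-\int y\cdot L_My=\int Q_M(y)$, with
$$Q_M(y)=|y'|^2+y'\cdot JMy+y\cdot(1+J)My .$$

**Lemma 2.2.** *For real $A_1,A_2$ and $M$ as in (2.3),*
$$Q_M(y)\ge c\big(|y'|^2+m(A_1)|y|^2\big).$$

**Proof.** First let $M=DN(A)$. Since $Df=2J-JM$, (H2) says that
$$y\cdot(1+J)My-\tfrac14|My|^2\ge c\,m(A)|y|^2 .$$
Hence $Q_M\ge|y'+\frac12JMy|^2+c\,m(A)|y|^2$, and the claim follows from $|M|\le Cm(A)$.

In general, average along the segment, using that $Q_M$ is affine in $M$. On a set of $s$ of measure at least $\frac13$ we have $|A_1+s(A_2-A_1)|\ge\frac12|A_1|$. ∎

**Instability of the selected wave.** The wave $r_*e^{Jx}e_1$ is the constant solution $A=r_*e_1$. Put
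$$g=1-2r_*^2b'(r_*^2)>1 .$$
Writing $A=e^{\rho+J\phi}r_*e_1$ and linearizing in the $x$ frame gives
$$\rho_t=\rho_{xx}+(1-g)\rho-\phi_x,\qquad \phi_t=\phi_{xx}+g\rho_x .$$
The dispersion relation is
$$(\lambda+k^2+g-1)(\lambda+k^2)=gk^2. \tag{2.4}$$
At $\lambda=0$ the left side minus the right equals $k^2(k^2-1)$. There is therefore a positive root for every $0<|k|<1$.

## §3. A unique continuation principle

Write $a\wedge a'=Ja\cdot a'$.

**Lemma 3.1.** *Let $\Phi:I\times[0,T]\to\mathbb R^2$ be continuous, with $\Phi_x$ bounded and $\Phi_t$ square integrable on compact sets. If*
$$|\Phi_t|^2\le C\,\Phi_t\wedge\Phi_x\ \text{ a.e.},\qquad\Phi(\cdot,0)=0,$$
*then $\Phi\equiv0$.*

**Proof.** Otherwise, after decreasing $T$, there is $\psi\in C_c^\infty(I)$, $\psi\not\equiv0$, such that $\Phi(\cdot,T)$ does not vanish on $\operatorname{supp}\psi$. Multiplying $\Phi$ by a constant, we may assume that $s:=|\Phi|^2\le1/e$ on $\operatorname{supp}\psi\times[0,T]$.

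For small $\delta$, let $G(s)=1/\log(1/s)$ for $s\ge\delta$, and extend $G$ linearly to $G(0)=0$. Then $G(s)/s$ is Lipschitz, and $G^2\le sG'$. We have
$$\partial_t(\Phi\wedge\Phi_x)-\partial_x(\Phi\wedge\Phi_t)=2\,\Phi_t\wedge\Phi_x,$$
$$s_t\,\Phi\wedge\Phi_x-s_x\,\Phi\wedge\Phi_t=2s\,\Phi_t\wedge\Phi_x .$$
Testing the first identity with $\psi^2G/s$ and using the second gives
$$2\iint\psi^2G'\,\Phi_t\wedge\Phi_x=\int\psi^2\frac Gs\,\Phi\wedge\Phi_x\Big|_{t=T}dx+2\iint\psi\psi'\frac Gs\,\Phi\wedge\Phi_t .$$

The first term on the right is bounded independently of $\delta$. In the second, $|(G/s)\Phi\wedge\Phi_t|\le\sqrt{G'}\,|\Phi_t|$. The hypothesis and the Cauchy–Schwarz inequality therefore yield
$$\iint\psi^2G'|\Phi_t|^2\le C,$$
uniformly in $\delta$.

Let $w=\log\log\big(1/\max(s,\delta)\big)$. Then $w_t^2\le4G'|\Phi_t|^2$, so
$$\int\psi^2\,|w(x,0)-w(x,T)|^2\,dx\le CT .$$
But $w(\cdot,0)=\log\log(1/\delta)\to\infty$ as $\delta\to0$, while $w(\cdot,T)$ stays bounded on $\operatorname{supp}\psi$. This is a contradiction. ∎

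**Proof of Theorem 1.1.** Define $\Phi^\varepsilon$ by $\Phi^\varepsilon_x=u^\varepsilon$, $\Phi_t^\varepsilon=-q^\varepsilon$ and $\Phi^\varepsilon(0,0)=0$. We drop the superscript in the following identities.

*Case (Q).* Each $\rho_i$ solves a linear Fokker–Planck equation, and $\sum\rho_i=1$ is preserved. For small $\varepsilon$ no $\rho_i$ vanishes identically at $t=0$, so $0<\rho_i<1$ for $t>0$. From $q_i/\rho_i=(\Omega\rho)_i-\varepsilon(\log\rho_i)_x$ we obtain
$$d:=\sum_i\frac{q_i^2}{\rho_i}=q\cdot\Omega u-\varepsilon\Big(\sum_i\rho_i\log\rho_i\Big)_t-\varepsilon\Big(\sum_iq_i\log\rho_i\Big)_x. \tag{3.1}$$
Here $d\ge|q|^2$ and $|\sum q_i\log\rho_i|\le C\sqrt d$.

The kernel of $\Omega$ is transverse to the plane $\sum u_i=0$, so $\Omega$ defines an area form on that plane. In suitable linear coordinates, $q\cdot\Omega u=\Phi_t\wedge\Phi_x$.

*Case (R).* Let
$$\eta(u)=\int_0^{|u|^2}\frac{ds}{2b(s)} .$$
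Since $b$ is nonincreasing, $D^2\eta\ge1/b(0)$. Also $D^2\eta\,f=Ju$ and $\nabla\eta\cdot f=0$. Hence
$$d:=q\cdot D^2\eta\,q=\Phi_t\wedge\Phi_x-\varepsilon\eta_t+\varepsilon^2\eta_{xx}. \tag{3.2}$$

The function $s=|u|^2$ satisfies $s_t\le\varepsilon s_{xx}+s\,b(s)^2/2\varepsilon$. Thus $s\le\bar s(t/\varepsilon)<s_0$, where $\bar s'=\bar s\,b(\bar s)^2/2$ and $0<\bar s(0)<s_0$. Along $\bar s$, the derivative of $\eta$ is $\bar s\,b(\bar s)/4$, which tends to zero. It follows that $\varepsilon\eta(u^\varepsilon)\to0$ uniformly on bounded time intervals.

*Conclusion in both cases.* Multiply (3.1) or (3.2) by $\psi(x)^2$ and integrate over $0<t<T$. Since $u$ is bounded, Young's inequality gives $\iint\psi^2d\le C$. So $q^\varepsilon$ is bounded in $L^2$ on compact sets, and
$$d^\varepsilon-\Phi^\varepsilon_t\wedge\Phi^\varepsilon_x\to0\quad\text{in distributions}.$$

The $\Phi^\varepsilon$ are uniformly Lipschitz in $x$, with $t$-derivatives bounded in $L^2_{\rm loc}$, hence equicontinuous. Along a subsequence, $\Phi^\varepsilon\to\Phi$ locally uniformly and weakly in $H^1_{\rm loc}$. Weak continuity of the Jacobian gives
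$$d^\varepsilon\rightharpoonup\Phi_t\wedge\Phi_x. \tag{3.3}$$
Since $d^\varepsilon\ge c|q^\varepsilon|^2$, lower semicontinuity gives $c|\Phi_t|^2\le\Phi_t\wedge\Phi_x$.

On $I$, $\Phi(\cdot,0)$ is constant. By Lemma 3.1, $\Phi$ is constant on $I\times[0,\infty)$. Thus $u^\varepsilon\rightharpoonup0$ there, and (3.3) gives $q^\varepsilon\to0$ strongly. These limits do not depend on the subsequence.

Finally, for $\varphi\in C^1$,
$$\nabla\varphi(u^\varepsilon)\cdot f(u^\varepsilon)=\varepsilon\,\varphi(u^\varepsilon)_x+\nabla\varphi(u^\varepsilon)\cdot q^\varepsilon\rightharpoonup0 .$$
So $\langle\nu_{x,t},\nabla\varphi\cdot f\rangle=0$ almost everywhere, which is invariance under (1.2). ∎

**Proof of Corollary 1.2.** Any limit $\Phi$ as above satisfies $\Phi(x,t)=\Phi(x,0)$ for $x$ in a dense set. By continuity this holds for all $x$. Thus $u^\varepsilon\rightharpoonup u_0$.

This limit is a weak solution only if $f(u_0)$ is constant, and the constant must be $f(0)=0$. A strong limit would be a weak solution.

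For density, first perturb a given datum so that $f(u_0)\not\equiv0$. Then set it equal to zero on a dense open set of small measure. ∎

## §4. The front

In Sections 4–6 we consider (2.2) under (H0)–(H2). Let $\xi_+=\max(\xi,0)$. Let $\mathcal H$ be the Hilbert space with squared norm
$$\mathcal E(y)=\int_{\mathbb R}|y'|^2+\int_{-\infty}^0|y|^2 .$$
Note that $|y(\xi)|^2\le C(1+\xi_+)\mathcal E(y)$.

**Lemma 4.1.** *Equation (2.2) has a stationary solution $z_*$, belonging to $H^1(-\infty,0)$, with $z_*'=e_1+O(e^{-\xi})$ at $+\infty$. The modulus $r=|A_*|$ decreases strictly from $r_*$ to $0$, and $A_*'\to0$ at $-\infty$.*

**Proof.** Let $\zeta$ be smooth, equal to $e^\xi e_1$ for $\xi\le0$ and to $\xi e_1$ for $\xi\ge2$. The map
$$y\mapsto-(\zeta+y)''-\mathcal B\,n(\zeta+y)$$
is continuous from $\mathcal H$ to $\mathcal H^*$. By Lemma 2.2 it is monotone and, taking $A_1=e^{-\xi}\zeta$, coercive. By the Browder–Minty theorem [Ze, Theorem 26.A], such a map is onto. A zero $y$ gives $z_*=\zeta+y$. The asymptotics follow by integrating the equation, since $y'\in L^2$ and $n(z_*)=O(\xi^3e^{-2\xi})$.

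By Lemma 2.2, two stationary solutions in $H^1(-\infty,\xi_0)$ that agree at $\xi_0$ agree to its left, and hence everywhere. Compare $A_*$ with the constant solutions of modulus $0$ and $r_*$: this gives $0<r<r_*$. Compare it with its own rotated translates: if $r$ took a value twice it would be periodic, which is impossible. So $r$ is strictly decreasing.

Any limit of translates of $A_*$ toward $-\infty$ is a solution $r(-\infty)e^{J\phi}e_1$ with $\phi'$ bounded. By (2.1),
$$\phi''+2\phi'=0,\qquad 1-\beta=\phi'^2+\beta\phi' .$$
Thus $\phi'=0$ and $\beta=1$, so that $r(-\infty)=r_*$. ∎

**Proposition 4.2.** *Fix $C_0$. Let $z$ solve (2.2), with $A(\cdot,0)$ bounded and vanishing for large $\xi$, and suppose that*
$$\|z(0)\|_2\le C_0,\qquad\int_0^\infty\xi^j|z(0)|\le C_0a^j\ \ (j=1,3),\qquad\Big|\int_0^\infty\xi z(0)\Big|\ge \frac a{C_0}. \tag{4.1}$$
*If $a$ is sufficiently large, then $\mu(t)=\int_0^\infty\xi z\,d\xi$ has a limit $\mu_\infty$ with $|\mu_\infty|\asymp a$.*

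*Rotate so that $\mu_\infty=|\mu_\infty|e_1$, and put*
$$e^{\xi_T}=\frac{|\mu_\infty|}{2\sqrt\pi\,T^{3/2}},\qquad z^T(\xi,t)=e^{-\xi_T}z(\xi+\xi_T,t).$$
*Then for $T\ge a^3$,*
$$|z^T(\xi,T)-z_*(\xi)|\le CT^{-1/50}(1+\xi_+)+\xi_+^3/T. \tag{4.2}$$
*The constants depend only on $b$ and $C_0$.*

**Proof.** *Step 1: decay.* Let $\mathcal D=\int|z'|^2+m(A)|z|^2$. Comparison with the zero solution gives
$$\tfrac d{dt}\|z\|_2^2\le-c\mathcal D. \tag{4.3}$$
At each point either $m(A)=1$ or $|z|\le e^\xi$. So for $l\ge1$,
$$\int_{-\infty}^{-l}|z|^2\le\mathcal D+e^{-2l},\qquad|z(\xi)|^2\le C(l+|\xi|)\mathcal D+Ce^{-2l}\quad(\xi\ge-l). \tag{4.4}$$

Assume for the moment that $\int_0^\infty\xi|z|\le2C_0a$ up to time $t$. For $R\ge2$, use (4.4) with $l=5\log R$ on $\xi<R$, and Poincaré's inequality on consecutive intervals of length $R$ beyond. This gives
$$\|z\|_2^2\le CR^2\mathcal D+Ca^2R^{-3}.$$
Take $R$ to be a small multiple of $\sqrt t$. For large $t$, (4.3) becomes
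$$\tfrac d{dt}\|z\|_2^2\le-\tfrac2t\|z\|_2^2+Ca^2t^{-5/2}.$$
Hence
$$\|z(t)\|_2\le C\min(1,at^{-3/4}). \tag{4.5}$$

*Step 2: the moment.* On $\xi>0$, $z$ solves the heat equation with source $F=\mathcal Bn(z)$, where $|F|\le Cm(A)(|z|+|z'|)$. Set
$$\sigma(t)=|z(0,t)|+\int_0^\infty(1+\xi)^3|F|\,d\xi .$$
Since $\int_0^\infty(1+\xi)^6m(A)\le C\|z\|_2^2$, the Cauchy–Schwarz inequality and (4.4) give
$$\sigma\le C\big(\mathcal D\log(2+t)\big)^{1/2}+C(2+t)^{-5}. \tag{4.6}$$
By (4.3), $\int_t^{2t}\mathcal D^{1/2}\le Ct^{1/2}\|z(t)\|_2$. Summing dyadically and using (4.5), we find $\int\sigma\,dt\le Ca^{3/4}$.

Now $|\mu'|\le\sigma$, and Kato's inequality gives $\frac d{dt}\int_0^\infty\xi|z|\le\sigma$. For large $a$, the assumption of Step 1 therefore holds for all time. Moreover $|\mu_\infty|\asymp a$, and
$$\int_t^\infty\sigma\le Cat^{-1/5}\qquad(t\ge1). \tag{4.7}$$

*Step 3: the time derivative.* Put $y=z_t$ and $\mathcal D_1=\int|y'|^2+m(A)|y|^2$. Lemma 2.2 gives $\frac d{dt}\|y\|_2^2\le-c\mathcal D_1$. Pairing (2.2) with $y$ gives $\|y\|_2^2\le C(\mathcal D\mathcal D_1)^{1/2}$. Thus
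$$\tfrac d{dt}\|y\|_2^{-2}\ge c/\mathcal D .$$
Since $\int_t^{2t}\mathcal D^{-1}\ge t^2/\int_t^{2t}\mathcal D\ge ct^2\|z(t)\|_2^{-2}$, we obtain
$$\|z_t\|_2\le Cat^{-7/4},\qquad\mathcal D\le C\|z\|_2\|z_t\|_2\le Ca^2t^{-5/2}. \tag{4.8}$$

*Step 4: the leading edge.* Let $K(t,\xi,\xi')$ be the Dirichlet heat kernel of the half-line, and let
$$\Gamma(t,\xi)=\partial_{\xi'}K(t,\xi,0)=\frac{\xi\,e^{-\xi^2/4t}}{2\sqrt\pi\,t^{3/2}} .$$
Taylor's formula gives $\|K(t,\cdot,\xi')\|_2\le C\xi't^{-3/4}$ and, for $s\le t/2$,
$$\|K(t-s,\cdot,\xi')-\xi'\Gamma(t)\|_2\le Ct^{-7/4}(s\xi'+\xi'^3).$$

Split Duhamel's formula on the half-line at $s=\sqrt t$ and $s=t/2$.

- The datum and the first part give $\mu(\sqrt t)\Gamma(t)$, with $L^2$ error at most $Ct^{-7/4}(a^3+a\sqrt t)$.
- The second part is $O(at^{-3/4-1/10})$, by (4.7).
- The third part is $O(at^{-1}\log t)$, by (4.6) and (4.8).

Using (4.7) once more to replace $\mu(\sqrt t)$ by $\mu_\infty$, we find for $t\ge a^3$ that
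$$\|z(t)-\mu_\infty\Gamma(t)\|_{L^2(0,\infty)}\le Cat^{-3/4-1/10}. \tag{4.9}$$

*Step 5: matching.* At $t=T$, (4.5) and (4.8) give
$$\|z^T\|_2\le CT^{3/4},\qquad\|z^T_\xi\|_2\le CT^{1/4},\qquad\|z^T_t\|_2\le CT^{-1/4}.$$
In particular $\|z^T\|_\infty\le CT^{1/2}$. Put $l=2\log T$. On $\xi\ge l$, $n(z^T)$ is $O(T^{-2})$ in $H^1$, so the equation gives $\|z^T_{\xi\xi}\|_{L^2(l,\infty)}\le CT^{-1/4}$.

Let $w=z^T-\xi e^{-\xi^2/4T}e_1$. On $(l,\infty)$ we have $\|w''\|_2\le CT^{-1/4}$, and (4.9) gives $\|w\|_2\le CT^{3/4-1/10}$. By interpolation,
$$\sup_{\xi\ge l}|w'|\le C\|w\|_2^{1/4}\|w''\|_2^{3/4}\le CT^{-1/40}. \tag{4.10}$$

Now $y=z^T-z_*$ solves $L_My=z^T_t$, with $A_1=A_*$ in (2.3). It satisfies $|y'+JMy|\le CT^{-1/40}$ at $\xi=l$. Pair the equation with $y$ on $(-\infty,l)$ and apply Lemma 2.2. This yields
$$\Big(\int_{-\infty}^l|y'|^2+\int_{-\infty}^0|y|^2\Big)^{1/2}\le C\big(lT^{-1/4}+l^{1/2}T^{-1/40}\big).$$
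Thus $|y|\le CT^{-1/50}$ for $\xi\le l$. Integrating (4.10) from $l$ gives (4.2). ∎

## §5. Linear estimates in complex time

We now allow values in $\mathbb C^2$. We extend $N$ holomorphically to a neighborhood of the real disk $|A|\le r_*$, reading $|A|^2$ in its formula as the bilinear square. Define
$$\|y\|_{(s)}=\sup_\xi e^{s\min(\xi,0)}|y|,$$
$$[F]_s=\inf\big\{\,\|e^{\xi_+/2}(|F_0|+|F_1|)\|_{(s)}:\ F=F_0+F_1'\,\big\}.$$
We consider solutions, of at most exponential growth in $\xi$, of
$$y_\tau=e^{i\alpha}(L_My+F),\qquad\tau\ge0. \tag{5.1}$$

Let $M_*=DN(A_*)$. We use two kinds of coefficient $M(\xi,\tau)$.

- $M$ is *near* $M_*$ if $|M-M_*|\le\delta_*e^{-\xi_+/2}$.
- $M$ is a *secant* if it has the form (2.3), with $A_1,A_2$ real and $|A_1|\ge r(0)/2$ for $\xi\le0$.

**Lemma 5.1.** *There are $\alpha_0,\gamma,\delta_*\in(0,1)$ and $c,C>0$ such that the following hold for $|\alpha|\le\alpha_0$ and $s\in\{0,\gamma\}$. Suprema are over earlier times.*

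(a) *On $\xi<0$, if $M$ is near $M_*$ or is a secant,*
$$\|y(\tau)\|_{(s)}\le C\big(e^{-c\tau}\|y(0)\|_{(s)}+\sup|y|_{\xi=0}+\sup[F]_s\big).$$

(b) *On $\xi>0$, if $M=0$, the same estimate holds without the factor $e^{-c\tau}$.*

(c) *On $\mathbb R$, if $M$ is near $M_*$,*
$$\|y(\tau)\|_{(s)}\le C\big(\|y(0)\|_{(s)}+\sup[F]_s\big).$$

**Proof.** (a) Subtracting a solution of $y_\tau=e^{i\alpha}(y''-y)$ reduces us to zero boundary data. By Lemma 2.2, the real part of the form of $-e^{i\alpha}L_M$ is coercive on $H_0^1(-\infty,0)$ when $\alpha_0$ and $\delta_*$ are small. For small $\gamma$ it remains so after conjugation by $e^{-2\gamma|\xi-\xi_0|}$, for any $\xi_0$.

The weighted energy estimate gives the claim with $|y(\xi_0)|$ replaced by a local $L^2$ norm. To pass to the pointwise bound, use Duhamel's formula for the heat equation over the last unit of time: the differentiated kernel maps local $L^2$ to $L^\infty$ with the integrable bound $C\tau^{-3/4}$. For $\tau\le1$, use Gronwall's inequality directly.

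(b) The explicit kernel $K(e^{i\alpha}\tau,\xi,\xi')$ satisfies, uniformly in $\xi$,
$$\int|K|\,d\xi'\le C,\qquad\int_0^\infty|K|\,d\tau\le C\xi',\qquad\int_0^\infty|\partial_{\xi'}K|\,d\tau\le C .$$
The claim follows from Duhamel's formula.

(c) Since $[\mathcal B((M-M_*)y)]_s\le C\delta_*\|y\|_{(s)}$, it suffices to treat $L=L_{M_*}$. The form of $-L$ is bounded and coercive on $\mathcal H$. So $e^{tL}$ is an analytic contraction semigroup on $L^2$, and $\|Le^{tL}\|\le C/|t|$ for $|\arg t|\le\alpha_0$.

Let $Y$ be the space of $F=F_0+F_1'$ with $e^{|\xi|/4}F_j\in L^2$. We claim that
$$\|e^{-|\xi|/4}e^{tL}F\|_2\le C\min\big(|t|^{-1/2},|t|^{-3/2}\big)\|F\|_Y. \tag{5.2}$$
For $|t|\le1$ this is the usual smoothing estimate.

For $|t|\ge1$ and $\|F\|_Y=1$, solve $L^*\psi=F$ in $\mathcal H$ by the Lax–Milgram lemma. Integrating this equation from $+\infty$ shows that $\psi$ is bounded and that $\|\psi'\|_{L^2(R,\infty)}\le Ce^{-cR}$. Let $\chi_R$ equal $1$ on $\xi\le R$ and $0$ on $\xi\ge2R$. Then
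$$\|\chi_R\psi\|_2\le CR^{1/2},\qquad\|[L^*,\chi_R]\psi\|_2\le CR^{-3/2}.$$
Therefore
$$|\langle y,F\rangle|\le C\big(R^{1/2}\|Ly\|_2+R^{-3/2}\|y\|_2+e^{-cR}\|y\|_{H^1}\big).$$
Take $y=e^{tL}y_0$ and $R=|t|^{1/2}$. This shows that $e^{tL}:L^2\to Y^*$ has norm $O(|t|^{-3/4})$. Exchanging $L$ and $L^*$ gives the same bound for $e^{tL}:Y\to L^2$. Composing the two proves (5.2).

Now solve the half-line problems (a) and (b) with the given datum and source and with zero boundary values. Cut these solutions off near $\xi=0$ and subtract them from $y$. The remainder has datum and source bounded in $Y$.

Since (5.2) is integrable in time, the local estimate used in (a) gives $|y|\le C'e^{|\xi|/4}$, where $C'$ is a constant times the right side of (c). This controls both $y|_{\xi=0}$ and $[\mathcal B(M_*y)]_0$ on $\xi>0$. Applying (a) and (b) to $y$ itself finishes the proof. ∎

Suppose that $M$ and $F$ are bounded and holomorphic in $t$ on a convex domain with vertex $t_0$, lying in the sector $|\arg(t-t_0)|\le\alpha_0$. Then the solution with data at $t_0$ is holomorphic there, by Picard iteration along segments. Lemma 5.1 applies on each ray.

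## §6. The wake

Write
$$\operatorname{Res}z=z_t-z''-\mathcal Bn(z).$$
All domains below are symmetric about the real axis, and all holomorphic functions are real for real $t$.

We first show that an analytic signal at $\xi=0$ generates a long, nearly periodic wake.

**Lemma 6.1.** *There are $\delta^*,K,c,C>0$ with the following property. Let $z_0(t)$ be holomorphic on $D$, with $|z_0-z_*(0)|\le\delta\le\delta^*$, and let $\Lambda\ge3$ be an integer. On $\{t\in D:\operatorname{dist}(t,\partial D)>K\Lambda\}$ there is a holomorphic function $z^w(\xi,t)$, $\xi\le0$, such that*
$$z^w(0,t)=z_0(t),\qquad|z^w-z_*|\le C\delta e^\xi,\qquad[\operatorname{Res}z^w]_0\le Ce^{-\Lambda}.$$
*For $1-\Lambda\le\xi\le0$ it has the form $e^{\rho+J\phi}z_*$, with*
$$|\rho|+|\rho'|+|\phi'|\le C\delta\,(e^{c\xi}+1/\Lambda). \tag{6.1}$$

**Proof.** *The spatial system.* Put $A=e^pA_*$ with $p=\rho+J\phi$. Write $A_*'=a_*A_*$, where $a_*$ is a real combination of $1$ and $J$. Then (2.1) becomes
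$$p_t=p''+(p')^2+(2+2a_*+J\beta)p'+(J\partial_\xi-1+Ja_*)\big(\beta-\beta(r^2)\big),$$
where $\beta=\beta(e^{2\rho}r^2)$. The phase $\phi$ enters only through its derivatives. For $X=(\rho,\rho',\phi')$ we obtain
$$X'=\mathcal A(\xi)X+\mathcal G(\xi,X)+(0,\rho_t,\phi_t). \tag{6.2}$$
Here $\mathcal G=O(|X|^2)$ is holomorphic near $X=0$, uniformly in $\xi\le0$, and its first component is zero.

By Lemma 4.1, $\mathcal A$ converges at $-\infty$ to a matrix with characteristic polynomial
$$(\nu+1)^2(\nu+2)-2g .$$
Since $g>1$, this has exactly one real root, which is positive. The roots sum to $-4$, so the other two have real part less than $-2$. By roughness [Co], $X'=\mathcal AX$ has an exponential dichotomy on $\xi\le0$, with rates arbitrarily close to the limiting ones.

The solution decaying at $-\infty$ has $\rho(0)\ne0$. Otherwise, choosing $\phi(0)=0$, the function $pz_*\in H^1_0(-\infty,0)$ would be annihilated by $L_{M_*}$, contrary to Lemma 2.2.

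Consequently the problem $X'=\mathcal AX+H$ on $[-\Lambda,0]$, with $\rho(0)=\rho_0$, has a linear solution operator satisfying
$$|X(\xi)|\le Ce^{2c\xi}|\rho_0|+C\int_\xi^0e^{-2c(s-\xi)}|H|\,ds+C\int_{-\Lambda}^\xi e^{-2(\xi-s)}|H|\,ds. \tag{6.3}$$

*The iteration.* Define $p_0=\rho_0+J\phi_0=O(\delta)$ by $z_0=e^{p_0}z_*(0)$. To any $X$ associate
$$p=p_0+\int_0^\xi(X_2+JX_3).$$
Start from $X^0=0$. Obtain $X^{n+1}$ from (6.3), taking for $H$ the last two terms of (6.2) evaluated at $X^n$. Set
$$w_j(\xi)=\frac1{j!}\Big(\frac{K\Lambda}2e^{\xi/\Lambda}\Big)^j,\qquad\omega_j(\xi)=e^{c\xi}+\frac{j+1}\Lambda,$$
$$|X|_k=\sum_{j\le k}\ \sup_{\xi,t}\frac{w_j}{\omega_j}|\partial_t^jX|\qquad(k\le\Lambda).$$
The following facts hold with constants independent of $K$ and $\Lambda$.

1. Cauchy's estimates give $\sum_j\sup w_j|\partial_t^jp_0|\le C\delta$.
2. The integral operators in (6.3) are bounded for $|\cdot|_k$, because $j/\Lambda\le1$.
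3. Since $\omega_i\omega_j\le3\omega_{i+j}$, Leibniz' rule gives $|XY|_k\le3|X|_k|Y|_k$. So $\mathcal G$ has Lipschitz constant $O(\delta)$ on balls of radius $O(\delta)$.
4. On $[-\Lambda,0]$,
$$w_j(\xi)\int_\xi^0\frac{\omega_j}{w_j}\,ds\le C,\qquad\frac{w_j}{\omega_jw_{j+1}}\le\frac{2e}K .$$

By 1 and 4,
$$|p_t|_{k-1}\le \frac CK(\delta+|X|_k),\qquad|p_t-\tilde p_t|_{k-1}\le \frac CK|X-\tilde X|_k .$$
For $K$ large and $\delta^*$ small, induction now gives
$$|X^n|_{\Lambda-n}\le C\delta,\qquad|X^{n+1}-X^n|_{\Lambda-n-1}\le C\delta e^{-n}.$$
Thus $X^{\Lambda-1}$ solves (6.2) with error $O(e^{-\Lambda})$. It satisfies (6.1), and $|p|+|p_t|\le C\delta$ by 4.

Finally put $z^w=z_*+\chi(\xi)(e^p-1)z_*$, where $\chi$ passes from $0$ to $1$ on $[-\Lambda,1-\Lambda]$. On that interval $z_*$ and $z_*'$ are $O(e^{-\Lambda})$, so the cutoff contributes $O(e^{-\Lambda})$ to the residual. ∎

We next alternate Lemma 6.1 with a linear correction. Each round multiplies the controlled depth of the wake by a fixed factor, and costs an amount of time proportional to that depth.

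**Proposition 6.2.** *There is $\delta>0$ such that for each $\theta\in(0,\delta]$ there is $c_1>0$ with the following property. Let $T$ be large, and let $z$ be a real solution of (2.2) with*
$$|z-z_*|\le\delta(1+\xi_+)+8\xi_+^3/T\qquad\text{for }|t-T|\le\theta T. \tag{6.4}$$
*Then for $|t-T|<\theta T/2$ and $-c_1T\le\xi\le-1$,*
$$A=e^{\rho+J\phi}A_*+O(e^{-c_1T}),\qquad|\rho|+|\rho'|+|\phi'|\le C(e^{c\xi}+1/T).$$

**Proof.** Let $D_h$ be the rhombus
$$|\operatorname{Im}t|<(h-|\operatorname{Re}t-T|)\tan\alpha_0 .$$
Say that $S(\ell,h,\eta)$ holds if there is a function $\hat z$, holomorphic on $D_h$, such that:

(i) $|\hat z-z_*|\le\eta(1+\xi)^3$ for $\xi\ge0$, and $|\hat z-z_*|\le C_*\eta e^\xi$ for $\xi\le0$;

(ii) $[\operatorname{Res}\hat z]_0\le e^{-\ell}$ on $D_h$;

(iii) $\|z-\hat z\|_{(0)}\le e^{-\ell}$ for real $t\in D_h$.

Here $C_*$ is a fixed constant exceeding that of Lemma 6.1.

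*Starting the induction.* Let $w$ solve the Dirichlet heat equation on $\xi>0$, with datum $z-z_*$ at time $T-\theta T$. The explicit kernel and (6.4) give, on $D_{\theta T}$,
$$|w|\le C\delta(1+\xi)+C(\xi^3+\theta T\xi)/T\le C\delta(1+\xi)^3 .$$
Put $\hat z=z_*+\chi w$, where $\chi$ passes from $0$ to $1$ on $[0,1]$. Then $[\operatorname{Res}\hat z]_0\le C\delta$.

On $\xi>0$, the function $z-z_*-w$ solves the heat equation with zero datum, boundary value $O(\delta)$, and a source with $[F]_0\le C\delta$. It is $O(\delta)$ by Lemma 5.1(b). On $\xi<0$ we use (6.4). Thus $S(\ell_0,\theta T,C\delta)$ holds, with $e^{-\ell_0}=C\delta$.

*The inductive step.* We claim that, for $\eta$ small and $\ell$ large,
$$S(\ell,h,\eta)\ \Longrightarrow\ S\big((1+\tfrac\gamma2)\ell,\ h-C\ell,\ \eta+Ce^{-\ell}\big). \tag{6.5}$$
In the proof we shrink $h$ several times, each time by at most $C\ell$.

By (i), $\hat M=DN(\hat A)$ is near $M_*$. For an increment $E$, let
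$$\mathcal Q(E)=n(\hat z+E)-n(\hat z)-\hat ME .$$
If all quantities are real, or if $e^{-\xi}|E|$ is small, then $|\mathcal Q(E)|\le C\min(|E|,e^{-\xi}|E|^2)$. For $\xi\le0$ this is at most $Ce^{-\gamma\xi}|E|^{1+\gamma}$. In either case, therefore,
$$\|E\|_{(0)}\le Ce^{-\ell}\quad\Longrightarrow\quad[\mathcal B\mathcal Q(E)]_\gamma\le Ce^{-(1+\gamma)\ell}. \tag{6.6}$$

*Linear correction.* On $D_{h-1}$, solve
$$y_t=L_{\hat M}y-\operatorname{Res}\hat z,$$
with datum $z-\hat z$ at the left vertex. By Lemma 5.1(c), $\|y\|_{(0)}\le Ce^{-\ell}$. Put $z_1=\hat z+y$.

For real $t$, the difference $z-z_1$ solves (5.1) with coefficient $\hat M$, zero datum, and source $\mathcal B\mathcal Q(z-\hat z)$. By (6.6) and Lemma 5.1(c),
$$\|z-z_1\|_{(\gamma)}\le Ce^{-(1+\gamma)\ell}\qquad(t\text{ real}). \tag{6.7}$$
On $\xi\ge-1$, the residual of $z_1$ is $-\mathcal B\mathcal Q(y)$, which is $O(e^{-2\ell})$ in $[\cdot]_0$.

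*A longer wake.* Apply Lemma 6.1 with $z_0=z_1(0,\cdot)$ and $\Lambda=\lceil2\ell\rceil$. On $\xi<0$, the function $E=z^w-\hat z$ is bounded. It solves (5.1) with a coefficient near $M_*$, and its source and boundary value are $O(e^{-\ell})$. Apply Lemma 5.1(a) along horizontal segments of length $C\ell$. After shrinking $h$, we get $\|E\|_{(0)}\le Ce^{-\ell}$.

Next, $z^w-z_1=E-y$ vanishes at $\xi=0$. It solves (5.1) with coefficient $\hat M$ and source $\mathcal B\mathcal Q(E)+\operatorname{Res}z^w$. Here $e^{-\xi}|E|$ is small, by (i) and Lemma 6.1. So (6.6) and Lemma 5.1(a) give, after shrinking $h$ again,
$$\|z^w-z_1\|_{(\gamma)}\le Ce^{-(1+\gamma)\ell}\qquad(\xi\le0). \tag{6.8}$$

*Gluing.* Let the new $\hat z$ equal $z^w$ for $\xi\le-1$ and $z_1$ for $\xi\ge0$, joined by a smooth partition of unity. It satisfies (i) with $\eta+Ce^{-\ell}$ in place of $\eta$. By (6.8), its residual is $O(e^{-(1+\gamma)\ell})$ in $[\cdot]_0$.

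By (6.7), it differs from $z$ by $O(e^{-(1+\gamma)\ell})$ for real $t$ and $\xi\ge0$. On $\xi<0$ the difference is bounded, and it solves (5.1) with a secant coefficient. This requires no smallness of $A-\hat A$. Lemma 5.1(a) gives the same bound there after a further time $C\ell$.

For large $\ell$ we have $Ce^{-(1+\gamma)\ell}\le e^{-(1+\gamma/2)\ell}$. This proves (6.5).

*Conclusion.* Iterate (6.5). The numbers $\ell_j$ grow geometrically, so $\eta_j\le C\delta$ and $h_j\ge\theta T-C\ell_j$. For $\delta$ small, the smallness conditions hold at every step.

If $c_1$ is small relative to $\theta$, we reach $\ell_j\ge2c_1T$ while $h_j\ge\theta T/2$. Then $|A-\hat A|\le e^{-\ell_j-\xi}$ by (iii). On $[-c_1T,-1]$, $\hat A$ has the form given in Lemma 6.1, with $\Lambda\asymp T$. ∎

## §7. The vanishing viscosity limit

**Proof of Theorem 1.3.** The function $u^\varepsilon(\varepsilon x,\varepsilon t)$ solves (1.1) with unit viscosity. Define $a$ by $e^{-a}=|v|\varepsilon^\kappa$, and translate $A$ to the right by $a$. The datum for (2.2) is then $\zeta_\varepsilon(\xi-a)$, where $\zeta_\varepsilon$ vanishes for $s>0$ and, for $s<0$,
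$$\zeta_\varepsilon(s)=\frac{e^{(1-J)s}u_0(\varepsilon s)}{|v|\varepsilon^\kappa}\longrightarrow e^{(1-J)s}|s|^\kappa\frac v{|v|}.$$
By dominated convergence, this holds in $L^1$ and $L^2$ with any polynomial weight. The integral of the limit is a positive multiple of $(1-J)^{-\kappa-1}v$, and so is nonzero.

Hence (4.1) holds for small $\varepsilon$ and large $a$, with $C_0$ depending only on $\kappa$. The parameter $a$ is large under either hypothesis of the theorem, and $a=O(\log(1/\varepsilon))$.

Let $t$ range over a compact subset of $(0,\infty)$, and put $T=t/\varepsilon$. For $|t'-T|\le\theta T$ we have
$$z^T(\xi,t')=e^sz^{t'}(\xi-s,t'),\qquad s=\xi_{t'}-\xi_T=O(\theta).$$
Also $e^sz_*(\xi-s)-z_*(\xi)=O(\theta)(1+\xi_+)$. Fix $\theta$ small, depending only on $b$. Then (4.2) implies (6.4) for $z^T$ once $\varepsilon$ is small, and Proposition 6.2 applies. Set $c_*=c_1$.

In the frame of $z^T$, the point $(x,t)$ has coordinate
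$$\xi=(x-2t)/\varepsilon+a-\xi_T,\qquad\text{where }\varepsilon(a-\xi_T)\to0 .$$
Moreover $|u^\varepsilon|=|A^T|$ and $|\varepsilon u_x^\varepsilon-Ju^\varepsilon|=|A^T_\xi|$.

If $x>2t$, then $\xi\to+\infty$, and (4.2) gives $u^\varepsilon\to0$.

If $(2-c_*)t<x<2t$, then $\xi\to-\infty$ within the range of Proposition 6.2. By that proposition and Lemma 4.1, $|A^T|\to r_*$, and the oscillation of $A^T$ on unit intervals tends to zero. Interior parabolic estimates bound $A^T_{\xi\xi}$ there, so $A^T_\xi\to0$. All these limits are locally uniform in $(x,t)$.

Any Young measure in the sector is therefore supported on $|u|=r_*$. For $\varphi\in C^1$,
$$\nabla\varphi(u^\varepsilon)\cdot Ju^\varepsilon=\varepsilon\,\varphi(u^\varepsilon)_x+o(1)\rightharpoonup0 .$$
So the measure is invariant under rotations, and hence is uniform on the circle. Spectral instability of the wave follows from (2.4). ∎
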